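\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\newcommand\X{{\mathbb R^d}}
\newcommand\E{\mathbb E}
\newcommand\Ga{\Gamma}
\newcommand\ga{\gamma}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\FC{\mathcal FC_{\mathrm b}}
\newcommand{\skg}[1]{{\langle #1\rangle}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}{\Large\bf
A short proof of the Kawasaki-to-Glauber\\ scaling limit for continuous particle systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
When the jumps of an equilibrium Kawasaki dynamics in $\X$ are made longer and longer, the dynamics turns into a Glauber (birth-and-death) dynamics. Finkelshtein, Kondratiev and Lytvynov proved this in the low activity-high temperature regime: the generators converge in $L^2$ on exponential functions for stable potentials, and the finite-dimensional distributions converge for positive potentials. We give short proofs of both statements under the same hypotheses. The first reduces to two variance estimates which involve only the pair correlation function. The second follows from the first by one contraction inequality, with no appeal to an essential self-adjointness theorem.
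}
\vspace{3mm}

\noindent{\it MSC:} 60K35, 60J75, 60J80, 82C21, 82C22\vspace{1.5mm}

\noindent{\it Keywords:} Gibbs measure; Glauber dynamics; Kawasaki dynamics; Law of large numbers; Scaling limit

\section{Introduction}

In a Kawasaki dynamics in continuum, infinitely many interacting particles move through $\X$ by random jumps. Let $\mu$ be a Gibbs measure with activity $z$ and pair potential $\phi$, and let
$r_y(\ga)=\exp[-\sum_{u\in\ga}\phi(u-y)]$
be the Boltzmann factor for inserting a particle at $y$ into a configuration $\ga$. Take an even integrable function $a\ge0$ and put $a_\eps(x):=\eps^da(\eps x)$. We consider the dynamics with initial distribution $\mu$ and generator
\begin{equation}\label{kaw}
(H_\eps F)(\ga)=-\sum_{x\in\ga}\int_\X a_\eps(x-y)\,r_y(\ga\setminus x)\,\big(F(\ga\setminus x\cup y)-F(\ga)\big)\,dy .
\end{equation}
(We drop the braces around one-point sets.) The jumps have length of order $1/\eps$, so that in a bounded window they look like deaths and births. The limit as $\eps\to0$ is the Glauber dynamics with generator
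\begin{align}
(H_0F)(\ga)={}&-\alpha\sum_{x\in\ga}\big(F(\ga\setminus x)-F(\ga)\big)\notag\\
&-\alpha z\int_\X r_y(\ga)\big(F(\ga\cup y)-F(\ga)\big)\,dy,\label{gla}
\end{align}
where $\alpha:=z^{-1}\rho\int a(x)\,dx$ and $\rho$ is the density of $\mu$.

More precisely, Finkelshtein, Kondratiev and Lytvynov \cite[Theorems 4.1 and 5.1]{FKL} established the following in the low activity-high temperature regime.
\begin{itemize}
\item If $\phi$ is stable, then $H_\eps F\to H_0F$ in $L^2(\mu)$ for every exponential function $F$.
\item If $\phi$ is positive, then the finite-dimensional distributions of the processes converge weakly.
\end{itemize}
The aim of this paper is to give simpler proofs of these two theorems.

In \cite{FKL}, the first theorem is obtained by expanding the square of the $L^2$-distance. The resulting integrals are written as series of correlation functions, these are written as sums over partitions of products of Ursell functions of all orders, and the limit of each type of partition is computed. The later papers \cite{LP,FKL2} treat more general jump rates by the same scheme, and we know of no proof by another route. For the second theorem, \cite{FKL} needs a core for $H_0$. It is taken from the proof of the essential self-adjointness theorem in \cite[Section~4]{KL}, which is followed by a graph norm approximation of polynomials by exponentials.

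We avoid both steps. The generators applied to an exponential function are bounded in $L^3(\mu)$, so it is enough to estimate their distance in $L^1(\mu)$, where there is no square to expand. This leaves a law of large numbers for the two averages
\[
\int_\X a_\eps(x-y)\,r_y(\ga)\,dy\qquad\text{and}\qquad\sum_{y\in\ga}a_\eps(x-y),
\]
whose variances are controlled by the second Ursell function alone. As for the core, we show directly that the Laplace functional of a vector orthogonal to all $(\alpha+H_0)F$, with $F$ exponential, satisfies a contraction inequality and therefore vanishes.

Several ingredients come from earlier work. From \cite{FKL} we keep the splitting of $H_\eps$ into a death and a birth part, the truncation in Lemma~\ref{dom}, and the passage from semigroups to finite-dimensional distributions. Comparing point counts with integrals of $zr_y$ through the Georgii--Nguyen--Zessin identity is standard in spatial statistics, see \cite{BMP}. The action of $H_0$ on generating functionals and the exponentially weighted norm used in Lemma~\ref{core} appear in \cite{FKO}, and the contraction is modelled on Ruelle's treatment of the Kirkwood--Salsburg equations \cite[Section~4.2]{Ru69}.

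Sections \ref{s2} and \ref{s3} state the two background theorems we quote, on the Gibbs measure and on the existence of the dynamics. Both are also inputs of \cite{FKL}. The generators are treated in Section~\ref{s4} and the processes in Section~\ref{s5}. Section~\ref{s6} contains remarks, including an extension of the first theorem to ergodic Gibbs measures at arbitrary activity.

\section{Gibbs measures in the low activity-high temperature regime}\label{s2}

Let $\Ga$ be the Polish space of locally finite subsets of $\X$ with the vague topology. We write $\skg{f,\ga}:=\sum_{x\in\ga}f(x)$ and $\ga_\La:=\ga\cap\La$, and $C_0(\X)$ stands for the continuous functions with compact support. Integrals without a domain are over $\X$.

A pair potential is an even Borel function $\phi:\X\to\mathbb R\cup\{+\infty\}$ which is finite outside the origin. For $y\notin\ga$ let $r_y(\ga):=\exp[-\sum_{u\in\ga}\phi(u-y)]$ if the sum converges absolutely, and $r_y(\ga):=0$ otherwise. In either case,
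\begin{equation}\label{add}
r_y(\ga\cup x)=e^{-\phi(x-y)}r_y(\ga),\qquad x\notin\ga\cup y.
\end{equation}
A probability measure $\mu$ on $\Ga$, with expectation $\E$, is a Gibbs measure for $\phi$ and $z>0$ if the Georgii--Nguyen--Zessin identity \cite{NZ}
\begin{equation}\label{GNZ}
\E\sum_{x\in\ga}G(x,\ga\setminus x)=z\int\E\big[r_x(\ga)\,G(x,\ga)\big]\,dx
\end{equation}
holds for all measurable $G\ge0$. Its correlation functions $k^{(n)}$ are defined by
\[
\E\sum_{\substack{x_1,\dots,x_n\in\ga\\ \text{distinct}}}f(x_1,\dots,x_n)=\int_{(\X)^n}f\,k^{(n)}\,dx_1\dotsm dx_n,\qquad f\ge0.
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\Ga,\mu)$, and $\|\cdot\|_{L^p}$ for that of $L^p(\X,dx)$.

Put $C_\phi:=\|e^{-\phi}-1\|_{L^1}$. The conditions of \cite{FKL} are these.
\begin{description}
\item[(S)] For some $B\ge0$, all finite $\ga$ satisfy $\sum_{\{x,y\}\subset\ga}\phi(x-y)\ge-B|\ga|$.
\item[(P)] $\phi\ge0$. (Then (S) holds with $B=0$.)
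\item[(LA-HT)] $zC_\phi<(2e^{1+2B})^{-1}$.
\end{description}
Throughout Sections \ref{s2}--\ref{s5} we assume (S) and (LA-HT), and $\mu$ is the Gibbs measure obtained as the infinite volume limit with empty boundary condition \cite{Mi}. We use the following classical facts about it.

\begin{theorem}[Ruelle \cite{Ru64}, {\cite[Chapter 4]{Ru69}}]\label{ruelle}
The correlation functions of $\mu$ are translation invariant. In particular, $k^{(1)}$ is a constant $\rho$. Moreover,
\begin{itemize}
\item[\rm(a)] there is $\xi>0$ with $k^{(n)}\le\xi^n$ for all $n$;
\item[\rm(b)] $k^{(2)}(x,y)=\rho^2+U(x-y)$ with $U\in L^1(\X,dx)$.
\end{itemize}
\end{theorem}

For $f\ge0$, expanding $\prod_{x\in\ga}(1+(e^{f(x)}-1))$ and using (a) gives
\[
\E\,e^{\skg{f,\ga}}\le\exp\big(\xi\|e^f-1\|_{L^1}\big).
\]
The function $\phi_-:=\max(-\phi,0)$ is bounded and integrable, being at most $\min(2B,|e^{-\phi}-1|)$, and $r_y(\ga)\le e^{\skg{\phi_-(\cdot-y),\ga}}$. Hence, for $p<\infty$, $\varphi\in C_0(\X)$ and compact $K\subset\X$,
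\begin{equation}\label{mom}
\sup_y\|r_y\|_p<\infty,\qquad \|e^{\skg{\varphi,\cdot}}\|_p<\infty,\qquad \sup_y\big\|\,|\ga_{K+y}|\,\big\|_p<\infty .
\end{equation}
By H\"older's inequality, any finite product of such functions is also bounded in each $L^p(\mu)$, $p<\infty$, uniformly in the spatial parameters.

\section{Kawasaki and Glauber dynamics}\label{s3}

Let $\FC$ consist of the functions $g(\skg{\varphi_1,\cdot},\dots,\skg{\varphi_N,\cdot})$ with $\varphi_i\in C_0(\X)$ and $g$ bounded and continuous. Fix an even function $a\ge0$ in $L^1(\X,dx)$, which may be unbounded, and define $a_\eps$ and $\alpha$ as in the Introduction. Set
\[
(D_x^-F)(\ga):=F(\ga\setminus x)-F(\ga),\qquad (D_y^+F)(\ga):=F(\ga\cup y)-F(\ga).
\]
Then \eqref{kaw} and \eqref{gla} read $H_\eps=H_\eps^-+H_\eps^+$, $\eps\ge0$, where
\begin{align*}
(H_\eps^-F)(\ga)&:=-\sum_{x\in\ga}\int a_\eps(x-y)\,r_y(\ga\setminus x)\,(D_x^-F)(\ga)\,dy,&&\eps>0,\\
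(H_\eps^+F)(\ga)&:=-\sum_{x\in\ga}\int a_\eps(x-y)\,r_y(\ga\setminus x)\,(D_y^+F)(\ga\setminus x)\,dy,&&\eps>0,\\
H_0^-F&:=-\alpha\sum_{x\in\ga}D_x^-F,\qquad H_0^+F:=-\alpha z\int r_y\,D_y^+F\,dy .
\end{align*}
The dynamics are defined by the next theorem.

\begin{theorem}[\cite{KL,KLR}]\label{exist}
For each $\eps\ge0$, the operator $H_\eps$ on $\FC$ is symmetric and non-negative in $L^2(\Ga,\mu)$. Let $(H_\eps,\dom(H_\eps))$ be its Friedrichs extension, that is, the generator of the closure of its Dirichlet form. There is a conservative Hunt process $\mathbf M^\eps$ on $\Ga$ with invariant measure $\mu$ whose transition semigroup acts on $L^2(\Ga,\mu)$ as $T^\eps_t:=e^{-tH_\eps}$.
\end{theorem}

\section{Convergence of the generators}\label{s4}

Fix $\varphi\in C_0(\X)$ and put
\[
F:=e^{\skg{\varphi,\cdot}},\qquad h:=e^\varphi-1,\qquad Q_y:=r_yF .
\]
By \eqref{mom}, $\sup_y\|Q_y\|_p<\infty$ for all $p<\infty$. Since $D_y^+F=h(y)F$ and $(D_x^-F)(\ga)=-h(x)F(\ga\setminus x)$, we have
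\begin{equation}\label{four}
\begin{aligned}
H_\eps^-F&=\sum_{x\in\ga}\int a_\eps(x-y)\,h(x)\,Q_y(\ga\setminus x)\,dy,\\
H_\eps^+F&=-\sum_{x\in\ga}\int a_\eps(x-y)\,h(y)\,Q_y(\ga\setminus x)\,dy,\\
H_0^-F&=\alpha\sum_{x\in\ga}h(x)F(\ga\setminus x),\qquad
H_0^+F=-\alpha z\int h(y)\,Q_y\,dy .
\end{aligned}
\end{equation}

\begin{lemma}\label{dom}
There is a constant $c$, independent of $a$ and $\eps$, such that
\begin{equation}\label{L3}
\|H_\eps^\pm F\|_3\le c\,\|a\|_{L^1},\qquad\eps\ge0 .
\end{equation}
Furthermore, $F\in\dom(H_\eps)$ and $H_\eps F=H_\eps^-F+H_\eps^+F$.
\end{lemma}

\begin{proof}
We prove \eqref{L3} with $|h|$ in place of $h$ in \eqref{four}. For $\eps=0$ this is immediate from \eqref{mom}. Let $\eps>0$ and $K:=\supp\varphi$. For a translate $\La$ of $K$ and $v\in\X$, put $S_{\La,v}:=\sum_{x\in\ga_\La}Q_{x+v}(\ga\setminus x)$. By H\"older's inequality for the sum and by \eqref{GNZ},
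\[
\E S_{\La,v}^3\le\E\sum_{x\in\ga_\La}|\ga_\La|^2\,Q_{x+v}(\ga\setminus x)^3
=z\int_\La\E\big[r_x\,(|\ga_\La|+1)^2\,Q_{x+v}^3\big]\,dx,
\]
which is bounded in $\La$ and $v$ by \eqref{mom}. Substituting $y=x+v$, we see that the first two expressions in \eqref{four} are dominated by
\[
\|h\|_{L^\infty}\int a_\eps(v)\,S_{K,v}\,dv\qquad\text{and}\qquad\|h\|_{L^\infty}\int a_\eps(v)\,S_{K-v,v}\,dv .
\]
Minkowski's inequality now gives \eqref{L3}.

The functions $F_n:=\min(F,n)$ belong to $\FC$, tend to $F$ pointwise and in $L^2(\mu)$, and satisfy $|D_x^\pm F_n|\le|D_x^\pm F|$. With the majorants just obtained, dominated convergence yields $H_\eps^\pm F_n\to H_\eps^\pm F$ almost everywhere and in $L^2(\mu)$. Since $H_\eps$ is closed, the last assertion follows.
\end{proof}

\begin{theorem}\label{gen}
Assume {\rm(S)} and {\rm(LA-HT)}. For every $\varphi\in C_0(\X)$,
\[
H_\eps^\pm e^{\skg{\varphi,\cdot}}\to H_0^\pm e^{\skg{\varphi,\cdot}}\quad\text{in }L^2(\Ga,\mu)\text{ as }\eps\to0,
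\]
and hence $H_\eps e^{\skg{\varphi,\cdot}}\to H_0e^{\skg{\varphi,\cdot}}$ in $L^2(\Ga,\mu)$.
\end{theorem}

\begin{proof}
The bound \eqref{L3} allows two reductions. First, all four expressions in \eqref{four} are linear in $a$ (as is $\alpha$). Replacing $a$ by $\min(a,m)$ therefore changes them by at most $c\|a-\min(a,m)\|_{L^1}$ in $L^2(\mu)$, uniformly in $\eps$. So we may assume that $a$ is bounded, and then
\begin{equation}\label{flat}
\|a_\eps\|_{L^\infty}=O(\eps^d).
\end{equation}
Second, $\|G\|_2\le\|G\|_1^{1/4}\|G\|_3^{3/4}$ for any $G$, so it suffices to prove convergence in $L^1(\mu)$. Define
\[
R_\eps(x,\ga):=\int a_\eps(x-y)\,r_y(\ga)\,dy,\qquad N_\eps(x,\ga):=\sum_{y\in\ga}a_\eps(x-y).
\]
In Lemma~\ref{lln} below we show that $\|R_\eps(x,\cdot)-\alpha\|_2$ and $\|N_\eps(x,\cdot)-\alpha z\|_2$ are $O(\eps^{d/2})$, uniformly in $x$.

For the death part,
\[
H_\eps^-F-H_0^-F=\sum_{x\in\ga}h(x)\,F(\ga\setminus x)\,\big(R_\eps(x,\ga\setminus x)-\alpha\big).
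\]
By \eqref{GNZ} and the Cauchy--Schwarz inequality,
\[
\|H_\eps^-F-H_0^-F\|_1\le z\int|h(x)|\,\|Q_x\|_2\,\|R_\eps(x,\cdot)-\alpha\|_2\,dx=O(\eps^{d/2}).
\]

For the birth part,
\begin{align*}
H_0^+F-H_\eps^+F={}&\int h(y)\,Q_y(\ga)\,\big(N_\eps(y,\ga)-\alpha z\big)\,dy\\
&+\int h(y)\sum_{x\in\ga}a_\eps(x-y)\big(Q_y(\ga\setminus x)-Q_y(\ga)\big)\,dy .
\end{align*}
The first term is $O(\eps^{d/2})$ in $L^1(\mu)$, again by Cauchy--Schwarz. In the second, $Q_y(\ga)=e^{\varphi(x)-\phi(x-y)}Q_y(\ga\setminus x)$ by \eqref{add}. Thus, by \eqref{GNZ}, its $L^1(\mu)$-norm is at most
\[
z\iint|h(y)|\,a_\eps(x-y)\,\big|1-e^{\varphi(x)-\phi(x-y)}\big|\,\E[r_xQ_y]\,dx\,dy .
\]
This is $O(\eps^d)$ by \eqref{mom} and \eqref{flat}, because
\[
\int\big|1-e^{\varphi(x)-\phi(x-y)}\big|\,dx\le\|h\|_{L^1}+\|e^\varphi\|_{L^\infty}C_\phi .\qedhere
\]
\end{proof}

It remains to prove the law of large numbers.

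\begin{lemma}\label{lln}
Let $a$ be bounded. Then $R_\eps(x,\cdot)$ has mean $\alpha$, $N_\eps(x,\cdot)$ has mean $\alpha z$, and both have variance $O(\eps^d)$, uniformly in $x$.
\end{lemma}

\begin{proof}
Applying \eqref{GNZ} once, and then twice together with \eqref{add}, we get for almost all $y,y'$
\[
z\,\E r_y=\rho,\qquad z^2e^{-\phi(y-y')}\,\E[r_yr_{y'}]=k^{(2)}(y,y')=\rho^2+U(y-y').
\]
The first identity and $k^{(1)}=\rho$ give the means. The two together give
\[
z^2\Cov(r_y,r_{y'})=U(y-y')+z^2\big(1-e^{-\phi(y-y')}\big)\E[r_yr_{y'}].
\]
With the abbreviation $A(y,y'):=a_\eps(x-y)a_\eps(x-y')$, we therefore have
\begin{align}
\Var N_\eps(x,\cdot)&=\iint A(y,y')\,U(y-y')\,dy\,dy'+\rho\int a_\eps(y)^2\,dy,\label{varN}\\
z^2\Var R_\eps(x,\cdot)&=\iint A(y,y')\,U(y-y')\,dy\,dy'\notag\\
&\quad+z^2\iint A(y,y')\big(1-e^{-\phi(y-y')}\big)\E[r_yr_{y'}]\,dy\,dy'.\label{varR}
\end{align}
In each integral, bound one factor $a_\eps$ by \eqref{flat}. What remains is bounded uniformly in $x$ and $\eps$, since $\|a_\eps\|_{L^1}=\|a\|_{L^1}$, the functions $U$ and $1-e^{-\phi}$ are integrable, and $\E[r_yr_{y'}]$ is bounded.
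\end{proof}

\section{Convergence of the processes}\label{s5}

For $\eps\ge0$, let $\mathbf Y^\eps$ be the process $\mathbf M^\eps$ with initial distribution $\mu$.

\begin{theorem}\label{proc}
Assume {\rm(P)} and {\rm(LA-HT)}. As $\eps\to0$, the finite-dimensional distributions of $\mathbf Y^\eps$ converge weakly to those of $\mathbf Y^0$.
\end{theorem}

\begin{proof}
We may assume $\alpha>0$, since otherwise all the generators vanish. Let $\mathcal L$ be the linear span of the functions $e^{\skg{\varphi,\cdot}}$, $\varphi\in C_0(\X)$. For $F\in\mathcal L$, Theorem~\ref{gen} gives
\[
\big\|(\alpha+H_\eps)^{-1}(\alpha+H_0)F-F\big\|_2\le\alpha^{-1}\|H_0F-H_\eps F\|_2\to0 .
\]
By Lemma~\ref{core} below, $(\alpha+H_0)\mathcal L$ is dense in $L^2(\mu)$. Hence $(\alpha+H_\eps)^{-1}\to(\alpha+H_0)^{-1}$ strongly. By the Trotter--Kato theorem \cite[Chapter~3]{Dav}, strong convergence of the resolvents of contraction semigroups at one point implies strong convergence of the semigroups. So $T^\eps_t\to T^0_t$ strongly for each $t\ge0$.

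For bounded continuous $f_1,\dots,f_n$ on $\Ga$ and $0\le t_1<\dots<t_n$, the expectation of $\prod_if_i(\mathbf Y^\eps(t_i))$ equals
\[
\E\big[f_1\,T^\eps_{t_2-t_1}\big(f_2\dotsm T^\eps_{t_n-t_{n-1}}f_n\big)\big],
\]
and so converges to the same quantity for $\eps=0$. The laws of the vectors $(\mathbf Y^\eps(t_i))_{i\le n}$ form a tight family, because all their marginals equal $\mu$. As products $f_1\otimes\dots\otimes f_n$ determine a measure on $\Ga^n$, the theorem follows.
\end{proof}

\begin{lemma}\label{core}
Assume {\rm(P)}, $\alpha>0$ and $ezC_\phi<1$ (the last inequality follows from {\rm(LA-HT)}). Then $(\alpha+H_0)\mathcal L$ is dense in $L^2(\Ga,\mu)$.
\end{lemma}

\begin{proof}
Let $G\in L^2(\mu)$ be orthogonal to $(\alpha+H_0)\mathcal L$. Denote by $\mathcal K$ the set of integrable Borel functions $g:\X\to[0,1]$, and put
\[
F_g(\ga):=\prod_{x\in\ga}(1-g(x))\in[0,1],\qquad\Phi(g):=\E[GF_g],\qquad g\in\mathcal K .
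\]
The functional $\Phi$ is bounded, so
\[
M:=\sup_{g\in\mathcal K}e^{-ez\|g\|_{L^1}}|\Phi(g)|<\infty .
\]
It is also $L^1$-continuous: $|F_g-F_{g'}|\le\min(1,\skg{|g-g'|,\cdot})$ implies $\|F_g-F_{g'}\|_2^2\le\rho\|g-g'\|_{L^1}$. Hence the supremum may be taken over the dense subset $\mathcal K_0:=\{g\in C_0(\X):0\le g<1\}$.

Let $g\in\mathcal K_0$ and $s\in[0,1]$. Then $F_{sg}\in\mathcal L$, and \eqref{four} with $h=-sg$ gives
\[
H_0^-F_{sg}=\alpha s\,\partial_sF_{sg},\qquad H_0^+F_{sg}=\alpha zs\int g(y)\,r_yF_{sg}\,dy .
\]
Here $r_yF_{sg}=F_{g_{s,y}}$ with $g_{s,y}:=1-(1-sg)e^{-\phi(\cdot-y)}$. By (P), we have $g_{s,y}\in\mathcal K$ and $\|g_{s,y}\|_{L^1}\le s\|g\|_{L^1}+C_\phi$. Thus
\[
\alpha^{-1}(\alpha+H_0)F_{sg}=\partial_s(sF_{sg})+zs\int g(y)\,F_{g_{s,y}}\,dy .
\]
All terms are bounded by a constant times $1+|\ga_{\supp g}|$, uniformly in $s$. We may therefore multiply by $G$ and integrate with respect to $ds\,\mu(d\ga)$ in either order. The left-hand side contributes zero, and we obtain
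\[
\Phi(g)=-z\int_0^1s\int g(y)\,\Phi(g_{s,y})\,dy\,ds .
\]
Consequently,
\[
|\Phi(g)|\le M\,z\|g\|_{L^1}\int_0^1e^{ez(s\|g\|_{L^1}+C_\phi)}\,ds\le M\,e^{ezC_\phi-1}\,e^{ez\|g\|_{L^1}} .
\]
So $M\le e^{ezC_\phi-1}M$, which forces $M=0$.

In particular, $\E[Ge^{-\skg{f,\cdot}}]=0$ for all non-negative $f\in C_0(\X)$. A finite measure on $\Ga$ is determined by its Laplace functional, so the positive and negative parts of $G\mu$ coincide, and $G=0$.
\end{proof}

\section{Concluding remarks and open problems}\label{s6}

It is asked in \cite[Section~6]{FKL} whether the Ursell functions of every pure phase of Ruelle type decay at infinity, since this would extend Theorem~\ref{gen} to such measures. We do not settle that question, but for translation-ergodic measures it can be bypassed.

Let $\phi$ be bounded from below with $C_\phi<\infty$, and let $z>0$ be arbitrary. Suppose that a Gibbs measure $\mu$ satisfies the bound (a) of Theorem~\ref{ruelle} and is invariant and ergodic under translations. Then the expressions \eqref{four} still satisfy $H_\eps^\pm F\to H_0^\pm F$ in $L^2(\mu)$.

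Indeed, the integrability of $U$ was used only in Lemma~\ref{lln}, and the proof of Theorem~\ref{gen} needs only that the two variances, which do not depend on $x$, tend to zero. Let $P$ be the spectral measure of the unitary group of translations in $L^2(\mu)$, and let $\hat a(k):=\int e^{ik\cdot y}a(y)\,dy$. By the Riemann--Lebesgue lemma and ergodicity,
\[
R_\eps(0,\cdot)=\int\hat a(k/\eps)\,P(dk)\,r_0\to\hat a(0)\,P(\{0\})\,r_0=\alpha\quad\text{in }L^2(\mu).
\]
This is the usual proof of the mean ergodic theorem. Next, subtracting \eqref{varR} from \eqref{varN} cancels the term containing $U$, and so $\Var N_\eps=z^2\Var R_\eps+O(\eps^d)\to0$.

Lemma~\ref{core} covers the whole range of Theorem~\ref{proc}, but it does not replace the essential self-adjointness theorem of \cite{KL}, which holds for positive potentials at every activity. Positivity enters our proof by keeping the functions $g_{s,y}$ in $\mathcal K$, on which $\Phi$ is bounded. It would be interesting to find a substitute for $\mathcal K$ when $\phi$ has a negative part, as this would remove (P) from Theorem~\ref{proc}. We have also not considered the more general jump rates of \cite{LP,FKL2}.

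\end{document}
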